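\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{eje}{Example}
\newtheorem{nota}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Od}{\mathcal{O}}

\begin{document}

\title{Strongly aperiodic shifts of finite type with extended symmetries that shear the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended symmetries of the Robinson shift induce only finitely many transformations of the underlying lattice. We show that this rigidity is not a consequence of aperiodicity and local rules, even in the plane. We construct a strongly aperiodic $\Z^2$ shift of finite type $X$ with an extended symmetry whose matrix is a shear. Thus $\Sym(X,\Z^2)/\Aut(X,\Z^2)$ is infinite, and $\Sym(X,\Z^2)$ contains the discrete Heisenberg group. The shift $X$ is uniquely ergodic and is an almost one-to-one extension of an odometer. It is obtained from a self-simulation in which the simulated object carries a local proof that its own rules are preserved by the symmetry. We also construct, for every $d\ge4$, a strongly aperiodic $\Z^d$ shift of finite type for which the same quotient contains $\GL_{d-2}(\Z)$.
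\end{abstract}

\section{Preliminaries}

We begin with the notation and the earlier results that frame our question. General background on symbolic dynamics can be found in \cite{LM}, and on extended symmetries in \cite{BRY}.

Given a finite alphabet $\mathcal{A}$, a \textbf{$\Z^d$-subshift} is a closed set $X\subseteq\mathcal{A}^{\Z^d}$ invariant under the maps $(\sigma_{\vec k}x)_{\vec n}=x_{\vec n-\vec k}$. It is a \textbf{shift of finite type} (SFT) if it is defined by finitely many forbidden patterns. It is \textbf{strongly aperiodic} if it is nonempty and $\sigma_{\vec k}x\ne x$ for all $x\in X$ and $\vec k\ne\vec0$.

\begin{defi}
An \textbf{extended symmetry} of a strongly aperiodic subshift $X$ is a homeomorphism $f:X\to X$ for which there is a matrix $\psi(f)\in\GL_d(\Z)$ with
\[f\circ\sigma_{\vec k}=\sigma_{\psi(f)\vec k}\circ f\qquad(\vec k\in\Z^d).\]
These maps form a group $\Sym(X,\Z^d)$, and the kernel of the morphism $\psi$ is the \textbf{automorphism group} $\Aut(X,\Z^d)$.
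\end{defi}

By the generalized Curtis--Hedlund--Lyndon theorem \cite{BRY}, the symbol $f(x)_{\psi(f)\vec n}$ is a fixed function of the pattern seen in $x$ on a bounded neighbourhood of $\vec n$.

Hierarchical structure tends to make the image of $\psi$ finite. This happens for the chair tiling \cite{BRY}. Bustos \cite{Bus} proved it for bijective block substitutions, and found that the extended symmetry group of the Robinson shift $X_{\rm Rob}$ is $\Z^2\rtimes D_4$. Cabezas \cite{Cab} obtained finiteness for a large class of constant-shape substitutions. In the other direction, the image of $\psi$ is all of $\GL_2(\Z)$ for the shift of visible lattice points \cite{BBHLN}, which has a fixed point. Cabezas and Petite \cite{CP} found minimal Toeplitz subshifts with the same property, and G\'omez and Petite \cite{GP} realized congruence subgroups. These aperiodic examples are not defined by local rules. Theorems such as that of Mozes \cite{Moz} give finite type extensions of substitutive subshifts, but they add wires running in preferred directions and provide no lift of the symmetries.

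It is therefore natural to ask whether every aperiodic set of Wang tiles behaves like Robinson's and has only finitely many lattice symmetries. We show that it need not. Recall that a \textbf{free odometer} is the action of $\Z^2$ on $\varprojlim\Z^2/L_j$, where $(L_j)$ is a decreasing sequence of finite index subgroups with trivial intersection.

\begin{teo}\label{teo:main}
There is a strongly aperiodic $\Z^2$-SFT $X$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $X$ has an extended symmetry with matrix $M=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. Together with the shifts, it generates a copy of the discrete Heisenberg group.
\item $X$ factors onto a free odometer, Haar-almost every point of which has exactly one preimage. In particular, $X$ is uniquely ergodic, has zero entropy and has a unique minimal subsystem.
\end{enumerate}
\end{teo}

\begin{teo}\label{teo:high}
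For every $d\ge2$ there is a strongly aperiodic $\Z^d$-SFT $X$ for which $\Sym(X,\Z^d)/\Aut(X,\Z^d)$ is infinite. For $d\ge4$, this quotient can be made to contain $\GL_{d-2}(\Z)$.
\end{teo}

To our knowledge, no strongly aperiodic SFT with an infinite quotient had been exhibited in any dimension. The closest earlier results are the strongly aperiodic SFTs on the Heisenberg group of \c{S}ahin, Schraudner and Ugarcovici \cite{SSU} and of Barbieri and Sablik \cite{BS}. Theorem \ref{teo:main} requires more: a single plane of the group must determine the whole configuration, and the rules visible in that plane must suffice to extend it.

The planar case has two difficulties. The first is geometric. A shear stretches the wires that connect large blocks, so a reversible local rule has to keep retracting them and laying them anew. Here the shear also helps, since a point that is raised by $h$ rows for $T$ steps and then lowered has moved $hT$ cells sideways. The second is logical. If each level of a hierarchy merely tested the rules of the next one after every step, then the proof that the symmetry preserves the rules would be circular. For this reason our configurations carry derivations of their own constraints.

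Several ingredients are borrowed. Self-simulation comes from G\'acs \cite{Gac} and from Durand, Romashchenko and Shen \cite{DRS}; a reversible version is developed in \cite{Zin}. As in \cite{Moz,Oll}, we close the recursion with finite tables instead of a self-referential machine. Erasing data by running its computation backwards is Bennett's idea \cite{Ben}, and substitutions based on Heisenberg dilations are studied in \cite{BHP}. The proof of Theorem \ref{teo:main} does not use any result from these works.

\section{Programs on a sheared lattice}

We first describe the space-time diagrams of the desired symmetry, and extract the subshift from them later. It is convenient to leave the cells in place and to shear the metric. For $t\in\R$ put $M^t(x,y)=(x+ty,y)$ and
\[|\vec p|_t=\|M^t\vec p\|_\infty,\qquad\text{so that}\qquad|\vec p|_{t+s}\le(1+|s|)\,|\vec p|_t.\]
A \textbf{site} is a pair $g=(\vec n,t)\in\Z^2\times\Z$. It stands for the cell $M^t\vec n$ of the configuration obtained after $t$ applications of the symmetry. Let $H$ be the group of transformations of $\R^2\times\R$ generated by the integer translations of $\R^2$ and by $\tau(\vec p,t)=(M^{-1}\vec p,t+1)$. This is the discrete Heisenberg group. It acts simply transitively on sites and permutes the \textbf{balls}
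\[B_r(\vec n,t)=\{(\vec n',t'):|t'-t|\le r,\ |\vec n'-\vec n|_t\le r\}.\]
The \textbf{relative position} of an ordered pair of sites is its $H$-orbit. Two distinct sites are \textbf{adjacent} if $|t-t'|\le1$ and $|\vec n-\vec n'|_{\min(t,t')}\le1$. Each site has $26$ neighbours. We use the letter $\varepsilon$ for relative positions of adjacent pairs.

Given integers $N,T\ge10$, define the \textbf{dilation} $\delta(x,y,t)=(NTx,Ny,Tt)$, and write $\delta$ also for its action on $\R^2$. Then $M^{Ts}\delta=\delta M^s$, and hence
\begin{equation}\label{eq:scale}
|\delta^{-1}\vec p|_{t/T}\le|\vec p|_t/N.
\end{equation}
The group $H_{N,T}=\delta H\delta^{-1}$ is the finite index subgroup of $H$ generated by $\tau^T$ and the translations by $(NT,0)$ and $(0,N)$. The \textbf{address} of a site is its $H_{N,T}$-orbit. The \textbf{parent} of $g=(\vec n,t)$ is the site $\pi(g)=(\vec m,s)$ given by
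\[s=[t/T],\qquad M^s\vec m=[M^s\delta^{-1}\vec n],\]
where $[\,\cdot\,]$ replaces each coordinate $x$ by $\lfloor x+\frac12\rfloor$. We call $g$ a \textbf{child} of $\pi(g)$.

\begin{lem}\label{lem:parents}
Each site has exactly one child with each address, and its children form a connected set under adjacency. The parents of adjacent sites are equal or adjacent. Two adjacent sites with the same time have adjacent children, and so do $(\vec m,s)$ and $(\vec m,s+1)$.
\end{lem}

\begin{proof}
The first claim follows from $\pi(\delta h\delta^{-1}g)=h\pi(g)$. The set of children of $(\vec m,s)$ is the product of a subset of $\Z^2$ and an interval of times around $Ts$. The image of this subset under $M^{Ts}$ is an $NT\times N$ rectangle, and these rectangles are arranged like the cells $M^s\vec m$. This gives connectedness and the last assertion.

Finally, let $(\vec n,t)$ and $(\vec n',t')$ be adjacent, with $t\le t'$ and parents $(\vec m,s)$ and $(\vec m',s')$. Then $s'\in\{s,s+1\}$, and by \eqref{eq:scale} the integer $|\vec m-\vec m'|_s$ is at most $\frac12+\frac2N+1<2$.
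\end{proof}

We now introduce a small formal language, whose symbols will be interpreted in Section \ref{sec:self}. It has a constant $\bot$, a unary function symbol $F_\alpha$ for each address $\alpha$, and a binary relation symbol $E_\varepsilon$ for each $\varepsilon$. A \textbf{constraint} on variables $u,v$ has one of the forms
\[u=v,\qquad u=F_\alpha(v),\qquad u=\bot,\qquad E_\varepsilon(u,v).\]
There are two kinds of \textbf{axioms}.
\begin{enumerate}[label=(A\arabic*)]
\item $E_\varepsilon(\bot,\bot)$ for every $\varepsilon$.
\item Let $g,g'$ be adjacent sites with relative position $\varepsilon$ and addresses $\alpha,\alpha'$. If $\pi(g)=\pi(g')$, then $E_\varepsilon(F_\alpha(v),F_{\alpha'}(v))$ for all $v$. If the parents are distinct, with relative position $\varepsilon'$, then $E_{\varepsilon'}(v,v')$ implies $E_\varepsilon(F_\alpha(v),F_{\alpha'}(v'))$ for all $v,v'$.
\end{enumerate}

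\begin{defi}
A \textbf{system} is a family of variables and of constraints on them; both are called \textbf{items}. A \textbf{move} enlarges a system in one of two ways.
\begin{itemize}
\item A \textbf{definition} introduces a new variable $u$ together with a constraint $u=v$, $u=F_\alpha(v)$ or $u=\bot$, where $v$ is an old variable.
\item A \textbf{deduction} introduces a constraint on old variables which is a logical consequence of the axioms and of at most seven old constraints, its \textbf{premises}.
\end{itemize}
The \textbf{participants} of a move are the constraint it introduces, its premises, and the variables of all of these. A \textbf{round} is a family of simultaneous moves, each of which uses only items present before the round.
\end{defi}

In any interpretation that satisfies the axioms, a solution of a system extends uniquely to a solution of the system obtained after a round. The next definition depends on three integer parameters $\rho,\Delta,c$.

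\begin{defi}
A \textbf{program} $\Omega$ consists of an \textbf{address field}, which is an $H$-translate of the standard map from sites to addresses, and of systems $\Sys_t$ and $\Sys_{t+1/2}$ for $t\in\Z$. Each item is attached to a site and has an \textbf{index} in $\{1,\dots,c\}$ that distinguishes it from the other items at that site. We require the following.
\begin{enumerate}[label=(P\arabic*)]
\item $\Sys_{t+1/2}$ is obtained from $\Sys_t$ by seven rounds of moves, the \textbf{forward moves} of step $t$. It is also obtained from $\Sys_{t+1}$ by seven rounds, the \textbf{backward moves} of step $t$. An item attached to a site of time $t$ belongs either to exactly the three systems $\Sys_{t-1/2},\Sys_t,\Sys_{t+1/2}$, or to just one of $\Sys_{t\pm1/2}$.
\item If a move introduces a constraint attached to $g$, then all its participants are attached to sites of $B_\rho(g)$. Each variable participates in at most $\Delta$ moves.
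\item To each site $g$ of time $t$ is attached a distinguished variable $a_g\in\Sys_t$. For each ordered pair of adjacent sites, with relative position $\varepsilon$, there is a distinguished constraint $e_{g,g'}:E_\varepsilon(a_g,a_{g'})$ attached to $g$. It lies in $\Sys_t$ if both sites have time $t$, and only in $\Sys_{t+1/2}$ if their times are $t$ and $t+1$.
\end{enumerate}
The distinguished items form the \textbf{layer} of $\Omega$.
\end{defi}

Every item is introduced by exactly one forward move and by exactly one backward move. To run step $t$, one performs its forward moves and then undoes its backward moves in reverse order.

We record a program by giving each site a \textbf{label}. The label contains the value of the address field and a full description of the items at that site, including the moves that introduce them and the rounds of these moves. Other items are named in it by relative position and index. There are finitely many possible labels, and being a program is a local, $H$-invariant condition on labellings.

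\begin{eje}\label{eje:seed}
If $\rho,\Delta,c$ are not too small, programs exist. Take only the layer and the constraints $a_g=\bot$. In both directions of time, define the $a_g$ by these constraints and deduce the $e_{g,g'}$ from (A1).
\end{eje}

\section{Drawing a program with moving convex bodies}

Our goal in this section and the next is to turn a program $\Omega$ into a program $D\Omega$ with the same parameters which simulates it at the scale $\delta$. We first replace the items of $\Omega$ by convex subsets of $\R^2$ that move in continuous time and overlap very little.

The order in which the constants are chosen is important. We put $\rho=100$, and $\Delta$ will be an absolute constant given by Proposition \ref{prop:D}. The word \textbf{bounded} will mean bounded in terms of $\rho$ and $\Delta$ alone. The parameter $c$ will be a bounded quantity. The integers $N$ and $T$ are chosen last; $N$ will be a power of $2$ and $T$ a power of $3$.

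Call a path $\vec p(s)$ \textbf{vertical} if $\vec p\,'(s)=\lambda(s)(-s,1)$ with $\lambda$ piecewise constant, and call $\sup|\lambda|$ its \textbf{speed}. This says that $M^s\vec p\,'(s)=(0,\lambda(s))$. The group $H$ preserves vertical paths and their speeds. The dilation $\delta$ preserves vertical paths and multiplies their speeds by $N/T$.

The integrals of $(-s,1)$ over the two halves of a time interval are linearly independent. Hence any two points are joined, during that interval, by a unique vertical path for which $\lambda$ is constant on each half. We call it the \textbf{standard path}. It depends linearly on its endpoints, commutes with $H$ and with all translations of $\R^2$, and is constant when the endpoints coincide.

We next set up a timetable for the moves. Fix a power $q_1$ of $2$ and a power $q_2$ of $3$, and call the $H_{q_1,q_2}$-orbit of a site its \textbf{class}. We shall have $q_1\mid N$ and $q_2\mid T$, so that addresses determine classes. In a program, classes are always read from its address field. Distinct sites of the same class either differ in time by at least $q_2$, or have the same time $t$ and lie at $|\cdot|_t$-distance at least $q_1$. At two places below we need distinct sites at bounded distance to have different classes. We take $q_1,q_2$ large enough for both.

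Two moves of the same round \textbf{conflict} if some variable participates in both. Each move conflicts with at most $16\Delta$ others, all at bounded distance. Colour the moves of each round greedily with $16\Delta+1$ colours, so that conflicting moves get different colours, treating the moves in a fixed order of the pairs (class, index) of their constraints. Put $K=14(16\Delta+1)+2$. The \textbf{stops} are the intervals
\[I_j=\left[\tfrac jK-\tfrac1{4K},\ \tfrac jK+\tfrac1{4K}\right],\qquad j\in\Z,\]
and the gaps between them are the \textbf{trips}. For each integer $s$, nothing happens at the stops centred at $s$ and $s+\frac12$. At the stops between these two we perform the forward moves of step $s$, in order of round and colour. At the stops between $s+\frac12$ and $s+1$ we undo the backward moves, in reverse order. Each item is \textbf{alive} from the stop where it is introduced to the stop where it is removed, both included. Moves at the same stop have disjoint sets of participants.

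A \textbf{peg} is a triple $(\gamma,i,j)$, where $\gamma=(\vec m,s)$ is a site, $1\le i\le c$ and $|j-Ks|<K$. It is located at $\vec m+M^{-s}\vec\xi$. Here the \textbf{offset} $\vec\xi\in[0,1]^2$ depends only on $i$, on $j-Ks$ and on the class of $\gamma$, and will be chosen in the next lemma.

During the stop $I_j$, a living item $x$ with site $\gamma$ and index $i$ rests at its own peg $(\gamma,i,j)$, unless it participates in a move at this stop. In that case it rests at the peg of the constraint introduced or removed by that move. During trips it follows standard paths. This defines a trajectory $z_x(s)$. Whatever the offsets are, $z_x$ has bounded speed and stays at bounded distance from the site of $x$. Each peg is used by at most $24$ items.

The \textbf{thin bodies} at time $s$ are the points $z_x(s)$ and the segments $[z_v(s),z_C(s)]$, where $C$ is a living constraint and $v$ is one of its variables. We count them with multiplicity.

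\begin{lem}\label{lem:generic}
For every $c$ there are offsets and a number $\eta\in(0,1)$, independent of $N$ and $T$, with the following property. In every program, for every time $s$ and point $\vec p$, at most $288(\Delta+3)$ thin bodies lie within $|\cdot|_s$-distance $\eta$ of $\vec p$.
\end{lem}

\begin{proof}
By equivariance we may assume that the address field is standard. During a stop or a trip, a thin body is a possibly degenerate segment governed by at most four pegs, whose sites are at bounded distance from each other. Consider all moving segments of this form, whether or not they occur in a program.

Choose the offsets independently and uniformly. Take four such segments, over the same stop or trip, no two of which share a peg. Suppose that for some offsets they come within distance $1$ of a common point. Then all their pegs have sites at bounded distance, so by the choice of $q_1,q_2$ distinct pegs have independent offsets. Up to $H_{q_1,q_2}$, there are finitely many such quadruples.

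Translating all the pegs of one segment by a vector translates the segment by that vector. The $\eta$-neighbourhood of a segment of bounded length has area $O(\eta)$. By Fubini's theorem, the probability that the segment is within $\eta$ of a given point at a given time is therefore $O(\eta)$. Since the speeds are bounded, if the four segments ever come within $\eta$ of a common point, then they come within $O(\eta)$ of one of $O(\eta^{-3})$ fixed grid points in space-time. This event has probability $O(\eta^{-3}\eta^4)=O(\eta)$. So for small $\eta$ there are offsets for which it occurs for no quadruple. Fix them.

Among the thin bodies within $\eta$ of $\vec p$, a maximal family with pairwise disjoint sets of pegs now has at most three members. It involves at most twelve pegs, and every other thin body near $\vec p$ is governed by one of these. Each peg is used by at most $24$ items, and each item takes part in at most $\Delta+3$ thin bodies.
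\end{proof}

The values of the layer will have to be available on whole regions, so we give the layer some additional, two-dimensional bodies. For $\gamma=(\vec m,s)$ let $Q_\gamma=\{\vec p:|\vec p-\vec m|_s\le1\}$. To each layer constraint $e=e_{\gamma,\gamma'}$ we associate four extra points. They rest at $z_e$ during the stops where $e$ is introduced and removed, rest at the corners of $Q_\gamma$ during all stops in between, and follow standard paths during trips.

\begin{defi}
The \textbf{drawing} of $\Omega$ is a system that changes with time. Its items are called \textbf{pieces}, and each piece has a convex \textbf{body}. Between the operations described below, it contains the following pieces.
\begin{itemize}
\item For each living variable $v$: variables $v^1,\dots,v^\Delta$ and constraints $v^i=v^{i+1}$, all with body $\{z_v\}$.
\item For each living constraint $C$ and each variable $v$ of $C$: a variable $v^C$ with body $[z_v,z_C]$, and a constraint $v^C=v^i$ with body $\{z_v\}$. Here $i\le\Delta$ is the rank of $C$ among all constraints containing $v$, in a fixed order of relative positions and indices.
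\item For each living constraint $C$: the constraint obtained from $C$ by replacing each $v$ with $v^C$, with body $\{z_C\}$.
\item For each living $a_\gamma$: a variable $b_\gamma$, and a constraint $b_\gamma=a_\gamma^1$ with body $\{z_{a_\gamma}\}$.
\item For each living $e=e_{\gamma,\gamma'}$: a constraint $\hat e_{\gamma,\gamma'}:E_\varepsilon(b_\gamma,b_{\gamma'})$, whose body is the convex hull of $z_e$ and the four extra points.
\end{itemize}
The body of $b_\gamma$ is the convex hull of $z_{a_\gamma}$ and the bodies of the constraints $\hat e$ that currently contain $b_\gamma$.
\end{defi}

We must still say how the drawing changes when $\Omega$ makes a move. At the corresponding stop all participants rest at one point $\vec p$, so the segments between them have shrunk to $\{\vec p\}$. If an equality $u=u'$ is present, we can \textbf{slide} a constraint from $u$ to $u'$: we deduce the version with $u'$, and then remove the version with $u$ by undoing a deduction. Each of these two operations has two premises. All intermediate constraints are given the body $\{\vec p\}$.

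To simulate the deduction of a constraint $C$, slide the premises along the chains until they involve only variables $v^1$, and perform the deduction there. If $C=e_{\gamma,\gamma'}$, also deduce $\hat e_{\gamma,\gamma'}$, using $b_\gamma=a_\gamma^1$ and $b_{\gamma'}=a_{\gamma'}^1$. Then define the variables $v^C$, slide $C$ to them, and slide the premises back.

To simulate the definition of $u$ by a constraint $C$, define $u^1$ by the version of $C$ on the variables with superscript $1$. Then define $u^2,\dots,u^\Delta$, define $b_\gamma$ if $u=a_\gamma$, define the variables with superscript $C$, and slide $C$ to them.

To undo a move, perform the corresponding sequence backwards. In every case we use a bounded number of \textbf{operations}, each of which is a move or the undoing of a move.

\begin{lem}\label{lem:drawing}
The drawing has the following properties.
\begin{enumerate}[label=(\arabic*)]
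\item The body of a constraint is contained in the bodies of its variables.
\item The pieces introduced or removed by an operation have, during that stop, a common one-point body, which lies in the body of every participant.
\item Each body is the convex hull of finitely many points that move along vertical paths of bounded speed. A point is added or dropped only when it coincides with another one.
\item At any time, each variable occurs in at most $53$ constraints.
\item At any time $s$, the number of pieces whose bodies lie within $|\cdot|_s$-distance $\eta$ of a given point is bounded. In particular, the bound does not depend on $c$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three properties hold by construction. Note for (2) that $b_\gamma$ is introduced and removed at stops where no layer constraint containing $a_\gamma$ is alive.

For (4), the variable $b_\gamma$ occurs in at most $52$ constraints $\hat e$ and in one equality. Any other variable occurs in at most four permanent constraints and at most nine sliding ones.

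For (5), each thin body carries a bounded number of pieces, so Lemma \ref{lem:generic} accounts for all pieces other than the $b_\gamma$ and $\hat e_{\gamma,\gamma'}$. There are $27$ of those for each site, and their bodies stay at bounded distance from it.
\end{proof}

\section{A substitution on programs}

We now enlarge the drawing by $\delta$ and put it back on the lattice. Take $N\ge1/\eta$. Take $T/N$ so large that all the enlarged paths have speed at most $1$. Take $T$ also so large that the operations simulating a move can be scheduled one per step, in the interior of the enlarged stop; we use a fixed schedule counted from the start of the stop. We shall increase $N$, and then $T$, finitely many more times.

A piece $x$ introduced in step $t_0$ and removed in step $t_1$ is \textbf{active} at the integer times $t_0,\dots,t_1+1$. At such a time $t$, let $P_x(t)$ be the image under $\delta$ of its body at time $t/T$. By Lemma \ref{lem:drawing}(3), the Hausdorff distance between $P_x(t)$ and $P_x(t+1)$ is at most $1$, both for $|\cdot|_t$ and for $|\cdot|_{t+1}$.

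\begin{defi}
The program $D\Omega$ has the standard address field and the following items.
\begin{itemize}
\item A \textbf{copy} $x[g]$ of each piece $x$ at each site $g=(\vec n,t)$ such that $x$ is active at time $t$ and $\vec n$ is within $|\cdot|_t$-distance $1$ of $P_x(t)$. A copy of a constraint acts on the copies of its variables at the same site, which exist by Lemma \ref{lem:drawing}(1).
\item A \textbf{tie} $v[\vec n,t]=v[\vec n',t']$ between any two copies of the same variable with $|t-t'|\le1$ and $|\vec n-\vec n'|_{\min(t,t')}\le6$. It is attached to one of the two sites.
\item A new layer, consisting of variables $a_g$ and constraints $e_{g,g'}$ as in (P3).
\item For each site $g$, with address $\alpha$, the \textbf{link} $a_g=F_\alpha(b_{\pi(g)}[g])$.
\end{itemize}
The system $\Sys_{t+1/2}$ consists of the items that involve only the times $t$ and $t+1$, where copies and ties are included only for pieces active at both times. We put $\Sys_t=\Sys_{t-1/2}\cap\Sys_{t+1/2}$.
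\end{defi}

\begin{prop}\label{prop:D}
The constants $\Delta$ and $c$ can be chosen so that, for every program $\Omega$, the links are well defined and $D\Omega$ is a program with the same parameters.
\end{prop}

\begin{proof}
We first check that the copies used by the layer exist. Let $g=(\vec n,t'')$ with $t''\in\{t,t+1\}$, and let $\gamma=(\vec m,s)$ be its parent. Then $\delta^{-1}\vec n\in Q_\gamma$. If $\gamma'$ is adjacent to $\gamma$ and has time $s$, the body of $\hat e_{\gamma,\gamma'}$ contains $Q_\gamma$ from the start of the stop at $s-\frac12$ to the end of the stop at $s+\frac12$. This period includes $t/T$ and $(t+1)/T$. Hence $\hat e_{\gamma,\gamma'}[g]$ and $b_\gamma[g]$ belong to $\Sys_{t+1/2}$.

Suppose instead that $\gamma'$ has a different time, and is the parent of a neighbour of $g$ with time $t$ or $t+1$. Then $t/T$ and $(t+1)/T$ lie in the stop halfway between the times of $\gamma$ and $\gamma'$. During that stop the body of $\hat e_{\gamma,\gamma'}$ contains $Q_\gamma$, so again $\hat e_{\gamma,\gamma'}[g]\in\Sys_{t+1/2}$.

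The forward rounds of step $t$ are as follows.
\begin{enumerate}[label=\arabic*.]
\item If an operation in this step introduces pieces with body $\{\vec p\}$, perform the same move at every site $(\vec n,t)$ with $|\vec n-\delta\vec p|_t\le1$. Its participants have copies there by Lemma \ref{lem:drawing}(2).

\item If that move was a definition, deduce the ties between the copies of the new variable at time $t$. Each follows from two defining constraints and at most one old tie.

\item Let $x[\vec n,t+1]$ be a copy belonging to $\Sys_{t+1/2}$. Then $\vec n$ is within $|\cdot|_t$-distance $3$ of $P_x(t)$, so there is a copy $x[\vec n^*,t]$ with $|\vec n-\vec n^*|_t\le3$. If $x$ is a variable, define $x[\vec n,t+1]$ by its tie to $x[\vec n^*,t]$.

\item Deduce the remaining ties. The two ends of such a tie are at $|\cdot|_t$-distance at most $12$. Replace each end of time $t+1$ by the copy used to define it. This gives two copies at time $t$, at distance at most $18$, and each within $1$ of the convex set $P_x(t)$. Join their nearest points in $P_x(t)$ by a segment, cut it into five equal parts, and round the four interior points to nearest sites. We obtain a chain of at most five ties at time $t$. With the two defining ties, this makes at most seven premises.

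\item Deduce each copy $C[\vec n,t+1]$ of a constraint from $C[\vec n^*,t]$ and at most two ties.

\item Define the variables $a_g$ of time $t+1$ by their links.

\item Deduce the missing constraints $e_{g,g'}$ from (A2). Let $\gamma,\gamma'$ be the parents of $g,g'$. The premises are the two links, the tie $b_{\gamma'}[g]=b_{\gamma'}[g']$ and, if $\gamma\ne\gamma'$, the copy $\hat e_{\gamma,\gamma'}[g]$.
\end{enumerate}
The backward rounds are obtained by exchanging $t$ with $t+1$, and using in rounds 1 and 2 the operations that remove pieces in step $t$. The only asymmetry is that $|\vec n-\vec n^*|_{t+1}\le3$ gives $|\vec n-\vec n^*|_t\le6$, which is still within the range of a tie. This proves (P1) and (P3). All participants of a move clearly lie within the radius $\rho=100$.

Consider a move in which a copy $v[g]$ participates. It takes place near $g$, and what it introduces is a copy or tie of $v$, a copy of a constraint containing $v$, a link or layer constraint, or an item produced in rounds 1 and 2 by an operation involving $v$. There is at most one such operation in each step. By Lemma \ref{lem:drawing}(4), the number of these moves is at most an absolute constant, which does not depend on $\Delta$. The same is true for the variables $a_g$. Let $\Delta$ be larger than these constants and large enough for Example \ref{eje:seed}. Then (P2) holds.

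Finally, by \eqref{eq:scale} and $N\ge1/\eta$, a piece with a copy at $(\vec n,t)$ passes within $\eta$ of $\delta^{-1}\vec n$ at time $t/T$. By Lemma \ref{lem:drawing}(5), the number of items at each site is at most a constant that does not depend on $c$. Let $c$ be larger than this constant and large enough for Example \ref{eje:seed}.
\end{proof}

The construction involves some further choices: the sites $\vec n^*$, the chains in round 4, the sites of the ties, and the indices. We make them by fixed rules that commute with $H_{N,T}$ and depend only on the pieces passing nearby. In these rules a piece is identified by its role and by the sites and indices of the items it comes from, except that $b_\gamma$ and $\hat e_{\gamma,\gamma'}$ are identified by their sites alone. Then
\begin{equation}\label{eq:equiv}
D(h\Omega)=\delta h\delta^{-1}\,D\Omega\qquad(h\in H).
\end{equation}

The colour of a move depends only on a ball whose radius is controlled by the number of pairs (class, index). Consequently there is a radius $R_0\ge1$, independent of $N$ and $T$, with the following properties. The label of $D\Omega$ at $g$ is determined by the address of $g$ and the labels of $\Omega$ on $B_{R_0}(\pi(g))$. Moreover, every copy attached to $g$ comes from an item attached to that ball. Enlarge $R_0$ so that being a program can be checked on balls of radius $R_0$. Put $R=40(R_0+1)$ and take $N,T\ge R$. Then
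\begin{equation}\label{eq:loc}
r\ge R,\quad g'\in B_{2r}(g)\quad\Longrightarrow\quad B_{R_0}(\pi(g'))\subseteq B_{r/4}(\pi(g)).
\end{equation}
Indeed, the times of the two parents differ by at most $1+2r/T$. In the norm at the time of $\pi(g)$, the left-hand ball therefore lies within $\frac12+3r/N+(2+2r/T)(R_0+1)\le r/4$ of $\pi(g)$.

Our last requirement on $N$ and $T$ provides a place where $D\Omega$ forgets $\Omega$. Put $R^*=R^2+2R$, so that $B_R(g')\subseteq B_{R^*}(g)$ whenever $g'\in B_R(g)$.

\begin{lem}\label{lem:clean}
If $N$ and $T$ are large enough, there is an address $\alpha^*$ such that, for every site $g$ with this address, the labels of $D\Omega$ on $B_{R^*}(g)$ do not depend on $\Omega$. The only items on this ball are the layer, the links, copies of pieces $b_\gamma$ and $\hat e_{\gamma,\gamma'}$, and their ties.
\end{lem}

\begin{proof}
During the stop centred at $\frac12$, every living item rests at its own peg. There are finitely many ways to assign classes to sites. Hence the thin bodies of all programs at this stop belong to one locally finite family of segments, which does not depend on $N$ or $T$. Choose a point $\vec p$ outside these segments. For large $N$ and $T$, a ball of any prescribed radius around a site nearest to $\delta(\vec p,\frac12)$ lies within the enlarged stop and contains no copy of a piece with a thin body.

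During this stop the body of $\hat e_{\gamma,\gamma'}$ is exactly $Q_\gamma$. The body of $b_\gamma$ is the convex hull of $Q_\gamma$ and the sets $Q_{\gamma'}$ for its neighbours $\gamma'$ of time $0$ or $1$. These bodies do not depend on $\Omega$, and so neither do the labels. By \eqref{eq:equiv}, the conclusion passes to all sites with the same address.
\end{proof}

All constants are now fixed.

\section{Self-describing solutions}\label{sec:self}

We are ready to interpret the language. The \textbf{window} of a labelling at $g$ is its restriction to $B_R(g)$, regarded up to the action of $H$. Let $W$ be the finite set of windows of the programs $D\Omega$, as $\Omega$ ranges over all programs. Variables will take values in $V=W\cup\{\bot\}$.

If $w\in W$ is the window of a program $\Omega$ at $\gamma$, let $F_\alpha(w)$ be the window of $D\Omega$ at the child of $\gamma$ with address $\alpha$. This is a well defined element of $W$, by \eqref{eq:equiv} and \eqref{eq:loc}. Put $F_\alpha(\bot)=\bot$. Declare $E_\varepsilon(w,w')$ to be true if $w=w'=\bot$, or if $w,w'\in W$ agree on their overlap when they are centred at sites with relative position $\varepsilon$.

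\begin{lem}\label{lem:axioms}
This interpretation satisfies the axioms.
\end{lem}

\begin{proof}
Only (A2) for windows needs proof. Let $g,g'$ be adjacent, with parents $\gamma,\gamma'$. By \eqref{eq:loc}, the label at a site of $B_R(g)\cap B_R(g')$ is computed from labels in $B_{R/4}(\gamma)$. This ball is contained in $B_R(\gamma)\cap B_R(\gamma')$, where the two given windows agree.
\end{proof}

We shall use twice the following way of \textbf{gluing} windows. Suppose that a window is placed at each site of time $t$, and that adjacent windows agree on their overlaps. The centres whose windows cover a given site form a connected set. Hence the windows are the restrictions of a single labelling of the slab of times $[t-R,t+R]$. Suppose further that this is done for every $t$, and that the windows at $(\vec n,t)$ and $(\vec n,t+1)$ always agree. Then the slabs fit together into a labelling of all sites. If all the windows belong to $W$, this labelling is a program.

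\begin{defi}
A \textbf{self-describing solution} is a pair $(\Omega,\varphi)$, where $\Omega$ is a program and $\varphi$ assigns values in $V$ to its variables, such that all constraints hold and, for every site $g$, the value $\varphi(a_g)$ belongs to $W$ and is the window of $\Omega$ at $g$. We denote the set of such pairs by $Y$.
\end{defi}

Writing at each site its label and the values of its variables, we see that $Y$ is a compact space, defined by local rules, on which $H$ acts.

The map $D$ extends to pairs $(\Omega,\varphi)$ in which $\varphi$ is an arbitrary assignment. Give all copies of the pieces $v^i$ and $v^C$ the value $\varphi(v)$, give all copies of $b_\gamma$ the value $\varphi(a_\gamma)$, and compute the new $a_g$ from their links. Then the ties, the links and the copies of the auxiliary equalities of the drawing all hold. A copy of any version of a constraint $C$ of $\Omega$ holds exactly when $C$ does. If the old variables $a_\gamma$ hold the true windows and these lie in $W$, then the same is true of the new variables $a_g$, and so the new layer constraints hold. In particular $D(Y)\subseteq Y$.

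\begin{prop}\label{prop:Y}
The set $Y$ is nonempty, and $D$ maps it bijectively onto the set of its elements with the standard address field.
\end{prop}

\begin{proof}
Let $\Omega_1$ be the image under $D$ of the program in Example \ref{eje:seed}. Let $\varphi_1$ give each $a_g$ its true window, and give the other variables arbitrary values. Put $(\Omega_{j+1},\varphi_{j+1})=D(\Omega_j,\varphi_j)$. In all these pairs the $a_g$ hold the true windows, so the layer constraints hold.

By Lemma \ref{lem:clean}, all constraints of $\Omega_2$ attached to some ball of radius $R$ hold. If all constraints of $\Omega_j$ on $B_r(\gamma)$ hold, with $r\ge R$, then by \eqref{eq:loc} all constraints of $\Omega_{j+1}$ on $B_{2r}(g)$ hold, for any child $g$ of $\gamma$. Thus the rules of $Y$ can be satisfied on arbitrarily large balls, and $Y\ne\varnothing$ by compactness.

Now let $(\Omega,\varphi)\in Y$ have the standard address field. Its window at any site $g$ lies in $W$, so by \eqref{eq:equiv} it is the window at $g$ of some program $D\Omega''$. In particular, $a_g$ is defined by a link $a_g=F_\alpha(b)$. Put $w(g)=\varphi(b)$. Since $\varphi(a_g)\ne\bot$, we have $w(g)\in W$.

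Let $g'$ be adjacent to $g$. The premises listed in round 7 are visible in the window at $g$, and $\varphi$ satisfies them. Hence $w(g)=w(g')$ if the parents coincide, and otherwise $w(g)$ and $w(g')$ agree on their overlap when centred at the parents. By Lemma \ref{lem:parents}, $w(g)$ depends only on $\pi(g)$, and the resulting windows can be glued into a program $\Omega'$. The window of $\Omega$ at $g$ is $\varphi(a_g)=F_\alpha(w(g))$, which is the window of $D\Omega'$ at $g$. Therefore $\Omega=D\Omega'$.

In $D\Omega'$, all copies coming from a given variable $v$ of $\Omega'$ are connected by ties and by copies of the auxiliary equalities. They thus have a common value $\varphi'(v)$. Every constraint of $\Omega'$ has a copy, so $\varphi'$ satisfies all the constraints. Also, $\varphi'(a_\gamma)$ is the value of the copies of $b_\gamma$, which is the window of $\Omega'$ at $\gamma$. Hence $(\Omega',\varphi')\in Y$, and its image under $D$ is $(\Omega,\varphi)$. Each step of this reconstruction was forced, so $D$ is injective on $Y$.
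\end{proof}

The next result is the purpose of the whole construction. It says that the rules visible at a single instant already guarantee a unique past and future.

Define a $\Z^2$-SFT $X_0$ as follows. The symbol at $\vec n$ is a window $w_{\vec n}\in W$, thought of as centred at $(\vec n,0)$, together with values for those variables at its centre that belong to $\Sys_0$. We require that adjacent windows agree on their overlaps, that $a_{(\vec n,0)}$ has the value $w_{\vec n}$, and that the constraints of $\Sys_0$ hold. These are local conditions.

\begin{prop}\label{prop:slice}
Restriction to time $0$ is a homeomorphism from $Y$ onto $X_0$. Consequently $H$ acts on $X_0$, the translations act as the shifts, and $\tau^{-1}$ acts as an extended symmetry $f_0$ with matrix $M$.
\end{prop}

\begin{proof}
Let $x\in X_0$. Its windows glue into a labelling of the slab of times $[-R,R]$. Each window comes from a program, so the items and moves of step $0$ satisfy (P1)--(P3). By Lemma \ref{lem:axioms}, the given solution of $\Sys_0$ extends uniquely to a solution of $\Sys_{1/2}$, and thus gives a solution of $\Sys_1$.

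Let $w'_{\vec n}$ be the value obtained for $a_{(\vec n,1)}$. The layer constraint between $(\vec n,0)$ and $(\vec n,1)$ holds. Hence $w'_{\vec n}\ne\bot$, and $w'_{\vec n}$ agrees with $w_{\vec n}$ on their overlap. The layer constraints at time $1$ show that adjacent windows $w'_{\vec n}$ agree. So the new windows glue into a labelling of the next slab, compatible with the previous one, and the data at time $1$ satisfy the rules of $X_0$ transported by $\tau$.

We may therefore repeat the argument indefinitely. Using the backward moves, we may do the same towards the past. Gluing all the windows gives an element of $Y$ that restricts to $x$, and it is the only one. Restriction is thus a continuous bijection between compact spaces. Finally, conjugation by $\tau^{-1}$ sends the translation by $\vec k$ to the translation by $M\vec k$.
\end{proof}

We turn to the hierarchical structure of $Y$. Put $H_j=\delta^jH\delta^{-j}$ and $\Od=\varprojlim H/H_j$, and give $\Od$ the measure that is uniform on each $H/H_j$. The address fields correspond to the cosets of $H_1$. By Proposition \ref{prop:Y}, \eqref{eq:equiv} and induction, $Y$ is the disjoint union of the compact sets $hD^j(Y)$, for $hH_j\in H/H_j$. These partitions are nested, and define a continuous, $H$-equivariant surjection $\theta:Y\to\Od$.

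\begin{prop}\label{prop:fibres}
Almost every point of $\Od$ has exactly one preimage under $\theta$.
\end{prop}

\begin{proof}
Write $y=hD^j(y')$. Let $g_0=h^{-1}(\vec0,0)$ and $g_{i+1}=\pi(g_i)$. The addresses $\alpha_0,\dots,\alpha_{j-1}$ of $g_0,\dots,g_{j-1}$ depend only on the coset $hH_j$. By Lemma \ref{lem:parents}, every sequence of $j$ addresses arises from exactly one coset. So the $\alpha_i$ are independent, uniformly distributed random variables on $\Od$. Almost surely, $\alpha_i=\alpha_{i+1}=\alpha^*$ for infinitely many $i$.

Fix such an $i$, take $j=i+2$, and fix $h$. By Lemma \ref{lem:clean}, the labels of $D(y')$ on $B_{R^*}(g_{i+1})$ do not depend on $y'$. Hence neither do the values of its variables $a_\gamma$ for $\gamma\in B_R(g_{i+1})$. By the same lemma, the labels of $D^2(y')$ on $B_R(g_i)$ do not depend on $y'$, and the only variables there are the $a_g$ and copies of the $b_\gamma$. By \eqref{eq:loc}, their values are determined by those just found.

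Applying \eqref{eq:loc} another $i$ times, we find that the labels and values of $D^j(y')$ on $B_{2^iR}(g_0)$ do not depend on $y'$. Thus $\theta(y)$ determines $y$ on $B_{2^iR}(\vec0,0)$, for arbitrarily large $i$.
\end{proof}

\section{Tilting the plane}

The shift $X_0$ already has the symmetry we want. However, its shifts preserve the time coordinates of $\Od$, so it splits into uncountably many invariant subsets which are permuted by $f_0$. We remove this defect by cutting the space-time diagrams along a slightly tilted plane. The following lemma is a planar form of an argument familiar from the study of expansive directions \cite{BL,Nas}.

\begin{lem}\label{lem:tilt}
Let $X_0$ be a $\Z^2$-SFT with an extended symmetry $f_0$ of matrix $M$. For all large $L$, the $\Z^2$-action on $X_0$ generated by the commuting maps
\[S=\sigma_{(1,0)},\qquad U=\sigma_{(0,-L)}\circ f_0\]
is conjugate to an SFT.
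\end{lem}

\begin{proof}
A \textbf{strip} on an interval $J$ is a configuration on $\Z\times J$ that contains no forbidden pattern. Choose $r$ so that the forbidden patterns have height at most $r$, and so that $f_0^{\pm1}$ have local rules of radius $r$ that send strips on $[a,b]$ to strips on $[a+r,b-r]$. This is possible by compactness: a sufficiently large pattern without forbidden subpatterns has a central part, of any prescribed size, that occurs in $X_0$.

Let $L>r$ and $m=L+2r$. The local rules of $U$ and $U^{-1}$ send strips on $[a,b]$ to strips on $[a+r-L,b-r-L]$ and $[a+r+L,b-r+L]$, respectively. Call a sequence $(s_j)_{j\in\Z}$ of strips on $[-m,m]$ \textbf{coherent} if, for all $j$, the strips $Us_j$ and $s_{j+1}$ agree on their common rows, and so do $U^{-1}s_{j+1}$ and $s_j$. The coherent sequences form a $\Z^2$-SFT whose symbols are columns of height $2m+1$. Each $x\in X_0$ gives the coherent sequence of restrictions of the points $U^jx$. It suffices to show that every coherent sequence arises in this way from exactly one $x$.

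Starting from $s_j^0=s_j$, define strips on $[-m,m+\ell(L-r)]$ by
\[s_j^{\ell+1}=s_j^\ell\cup U^{-1}s_{j+1}^\ell.\]
The two strips on the right agree on their common rows. For $\ell=0$ this is coherence. For larger $\ell$, the common rows are exactly those of $U^{-1}s_{j+1}^{\ell-1}$, which both strips extend. They share more than $r$ rows, so their union is a strip.

In the limit, each $s_j$ extends to an upper half-plane. In the same way, using $U$, it extends to a lower half-plane. Together these give points $x_j\in X_0$ such that $Ux_j=x_{j+1}$ on the rows $y\le r$, and $U^{-1}x_{j+1}=x_j$ on the rows $y\ge-r$. Applying $U$ to the second equality gives $x_{j+1}=Ux_j$ on the rows $y\ge-L$. Hence $x_j=U^jx_0$ for all $j$. Every extension in this construction was forced, so $x_0$ is unique.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{teo:main}]
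Identify $Y$ with $X_0$ by Proposition \ref{prop:slice}. Take a large odd $L$, and let $X$ be the SFT given by Lemma \ref{lem:tilt}. Its shift action is the action on $Y$ of the subgroup $G=\langle S,U\rangle\cong\Z^2$ of $H$.

The element $S$ generates the commutator subgroup of $H$, and $H/\langle S\rangle\cong\Z^2$ records vertical translation and time. In this quotient $H_j$ becomes $N^j\Z\times T^j\Z$, and $U$ becomes $(-L,-1)$. Since $N$ is a power of $2$, $T$ is a power of $3$ and $L$ is odd, the image of $U$ generates $\Z/N^j\Z\times\Z/T^j\Z$. Hence $GH_j=H$, and
\[\Od\cong\varprojlim G/(G\cap H_j)\]
as a $G$-space. The groups $H_j$ have trivial intersection, so this is a free odometer, and our measure on $\Od$ is its Haar measure. As $X$ is nonempty and factors onto $\Od$, it is strongly aperiodic.

Every invariant measure on $X$ projects to Haar measure. By Proposition \ref{prop:fibres} there is only one such measure, and it is isomorphic to Haar measure through $\theta$. Thus $X$ has zero entropy. Each minimal subsystem carries an invariant measure, so there is only one minimal subsystem. This proves (2).

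For (1), let $f$ be the map $\sigma_{(0,-1)}$ of $X_0$. It commutes with $S$, and the relation $f_0\sigma_{(0,1)}=\sigma_{(1,1)}f_0$ gives $fUf^{-1}=SU$. Therefore
\[f\circ S^iU^j=S^{i+j}U^j\circ f,\]
and $f$ is an extended symmetry of $X$ with matrix $M$. Since the powers of $M$ are distinct, the group generated by $f$ and the shifts of $X$ is $\Z^2\rtimes_M\Z$, the Heisenberg group.
\end{proof}

\begin{nota}
The unique minimal subsystem of $X$ is invariant under $f$, so it has the shear symmetry too. We do not claim that $X$ itself is minimal, and we do not know whether a minimal aperiodic $\Z^2$-SFT can have such a symmetry. We have also made no attempt to keep the alphabet small.
\end{nota}

\section{The higher-dimensional case}

When two dimensions are available to hold a fixed hierarchical background, a much simpler construction produces a large group of symmetries in the remaining ones. We store affine functions digit by digit, in a way that needs no auxiliary wires. Affine $p$-adic functions are also the source of aperiodicity in the work of Greenfeld and Tao \cite{GT}.

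We use two standard facts about the Robinson shift \cite{Rob}. It is a strongly aperiodic $\Z^2$-SFT. Moreover, each of its points contains supertiles of all orders, and hence, for arbitrarily large $\ell$, two crosses in the same row at distance $\ell$ with no cross between them.

\begin{prop}\label{prop:GL}
For every $n\ge1$ there is a strongly aperiodic SFT on $\Z^n\times\Z^2$ that is invariant under all the coordinate changes $(\vec v,\vec w)\mapsto(A\vec v,\vec w)$ with $A\in\GL_n(\Z)$.
\end{prop}

\begin{proof}
The symbol at $(\vec v,\vec w)$ consists of a Robinson tile and a vector of digits $\vec c(\vec v,\vec w)\in\{0,\dots,4\}^n$. We require that the tile does not depend on $\vec v$, and that the tiles form a point of $X_{\rm Rob}$ in the variable $\vec w$.

Given this tiling, call $s:\Z^2\to\Z$ \textbf{null} if there is a bounded function $\kappa:\Z^2\to\Z$, vanishing at the crosses, such that for every $\vec w$
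\[s(\vec w)+\kappa(\vec w)\equiv0\pmod5,\]
and such that $s(\vec w)+\kappa(\vec w)=5\kappa(\vec w+\vec e_1)$ whenever $\vec w+\vec e_1$ is not a cross. The null functions form a group. If $|s|\le8$, then $5\sup|\kappa|\le8+\sup|\kappa|$, so $|\kappa|\le2$. In that case $\kappa(\vec w)$ is determined by $s(\vec w)$ modulo $5$, and being null is a nearest neighbour condition on $s$.

For $\vec u,\vec u',\vec v\in\Z^n$, consider the second difference
\[\vec w\mapsto\vec c(\vec v+\vec u+\vec u',\vec w)-\vec c(\vec v+\vec u,\vec w)-\vec c(\vec v+\vec u',\vec w)+\vec c(\vec v,\vec w),\]
whose coordinates are at most $8$ in absolute value. We impose two further rules.
\begin{enumerate}[label=(\arabic*)]
\item When $\vec u$ and $\vec u'$ are standard basis vectors, each coordinate of the second difference is null.
\item At each cross $\vec w$, the vectors $\vec c(\vec v+\vec e_i,\vec w)-\vec c(\vec v,\vec w)$, for $1\le i\le n$, form a basis of $(\Z/5\Z)^n$.
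\end{enumerate}
Both rules are local. Every second difference is a finite integer combination of those in (1), so (1) is equivalent to the same statement for all $\vec u,\vec u'$. It implies that $\vec v\mapsto\vec c(\vec v,\vec w)$ is affine modulo $5$ at each cross, and then (2) says that its linear part is invertible. In this form, the rules are visibly invariant under $\GL_n(\Z)$.

To obtain a valid configuration, start with any Robinson tiling. If the nearest cross at or to the left of $\vec w$ in its row is at distance $j\ge0$, let $\vec c(\vec v,\vec w)$ consist of the $j$-th $5$-adic digits of the coordinates of $\vec v$. If there is no such cross, let it be $\vec0$. Rule (1) holds with $\kappa$ given by the carries, and (2) is clear.

Finally, suppose that a valid configuration has the period $(\vec v_0,\vec w_0)$. The Robinson layer gives $\vec w_0=\vec0$. If $\vec w$ and $\vec w+\ell\vec e_1$ are consecutive crosses, then by (1) the map
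\[\vec v\mapsto\sum_{j=0}^{\ell-1}5^j\,\vec c(\vec v,\vec w+j\vec e_1)\]
is affine modulo $5^\ell$. Its linear part is invertible by (2). Hence $\vec v_0\in5^\ell\Z^n$ for arbitrarily large $\ell$, and $\vec v_0=\vec0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:high}]
The case $d=2$ is Theorem \ref{teo:main}, and the case $d\ge4$ is Proposition \ref{prop:GL} with $n=d-2$.

For $d=3$, use coordinates $(x,y,z)$ and superimpose two layers. The first is a point of the shift of Theorem \ref{teo:main} in the variables $(x,y)$, constant in $z$. The second is a Robinson tiling in the variables $(y,z)$, constant in $x$. The result is a strongly aperiodic SFT. Applying $f$ to the first layer and leaving the second unchanged gives an extended symmetry with matrix $M\oplus1$, which has infinite order.
\end{proof}

\end{document}
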